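\documentclass{amsart}
\usepackage{amssymb,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pd}{\mathsf{PD}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\slo}{sl}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{On Optimal $\varepsilon$ Approximations of Persistence Diagrams}
\author{Claude}
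\date{Autonomous unpublished manuscript}

\begin{abstract}
A rigorous computation of persistent homology replaces a function by a finite filtered complex. We study how small this complex can be and how often the function must be evaluated. For functions on $[0,1]^N$ with a known H\"older bound of order $\alpha>1$, we give a subdivision algorithm that always terminates with bottleneck error below $\eps$. We compare its cost, on each function well inside the H\"older ball, with the smallest number of evaluations that certify the diagram of that function. For $\alpha\le2$ the two agree up to a constant factor and are given by an explicit integral. For $\alpha>2$ the algorithm loses at most a logarithmic factor in the cost and a constant factor in the accuracy. In general no deterministic algorithm avoids the logarithm. The proofs rest on a local form of the stability theorem.
\end{abstract}

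\maketitle

\section{Introduction}

Many patterns studied in the physical sciences are recorded as the sub-level sets of a real valued function $f$. The persistence diagram $\pd(f)$ summarizes the topology of all these sets at once, and it is stable in the bottleneck distance $d_B$ \cite{CEH,CSGO}. A computer can inspect $f$ only finitely often. A rigorous computation must therefore produce a finite filtered complex whose diagram $\pd'$ is provably close to $\pd(f)$.

Jaquette and Kram\'ar \cite{JK}, building on \cite{DKW}, construct such a complex for $f\in C^1([0,1]^N)$. They choose thresholds less than $\eps$ apart and refine a separate dyadic grid for each of them. If every grid can be verified, then $d_B(\pd(f),\pd')<\eps$ \cite[Theorem 1.6, Corollary 1.7]{JK}. This takes on the order of $1/\eps$ grids. Verification can also fail, so the error is known only \emph{a posteriori}. D{\l}otko and Wanner \cite{DW} avoid thresholds by approximating $f$ uniformly with a function that is constant on rectangles; see \cite{BEK} for a related treatment of images. Such an approximation needs on the order of $\eps^{-N}$ rectangles as soon as all partial derivatives of $f$ are nonzero at some point.

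Other results concern special functions or the worst case over a class. Diagrams of semialgebraic functions can be computed exactly \cite{BK}, and minimax rates for noisy H\"older signals are given in \cite{Hen}. Buhovsky et al.\ \cite{BPPPSS} prove that a function with $k$ derivatives has $O(\eps^{-N/k})$ features with lifespan above $\eps$. Sharp bounds for an \emph{individual} function are known for certifying the extreme value of a Lipschitz function \cite{BCG,Zhao}, which amounts to one coordinate of one point of the diagram. In this paper we prove such bounds for the whole diagram, in every dimension and for every order of smoothness above one.

Let $X=[0,1]^N$ and $\alpha=k+\beta$, where $k\ge1$ is an integer and $0<\beta\le1$. For $f\in C^k(X)$ let $T_xf$ be the Taylor polynomial of degree $k$ at $x$, and put
\[
[f]=\max_{|\nu|=k}\,\sup_{x\ne y}\frac{|\partial^\nu f(x)-\partial^\nu f(y)|}{|x-y|^\beta},
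\qquad \cF_L=\{f:[f]\le L\}.
\]

\begin{definition}
A nonempty finite set $S\subset X$ is an \emph{$\eps$ certificate} for $f\in\cF_L$ if $d_B(\pd(f),\pd(g))\le\eps$ for every $g\in\cF_L$ such that $T_xg=T_xf$ for all $x\in S$. The smallest size of such a set is denoted by $\opt_L(f,\eps)$.
\end{definition}

Suppose that a deterministic method samples values and derivatives of order at most $k$ and has error at most $\eps/2$ on $\cF_L$. Then the points it samples on the input $f$ form an $\eps$ certificate. So $\opt_L(f,\eps)$ is a lower bound for every such method, including one designed for this particular $f$. Our main theorem says that a single algorithm comes close to this bound.

\begin{theorem}\label{thm:main}
For every $N\ge1$ and $\alpha>1$ there are constants $C>0$, $0<\kappa<1$ and an algorithm with the following properties. Given $L,\eps>0$ and access to the values of $f\in\cF_L$, it returns a regular CW structure on $X$ filtered by sub-complexes. Let $\pd'$ be the diagram of this filtration, let $\cost(f,\eps)$ be the number of evaluations plus the number of cells, and put $M=(1+L/\eps)^{N/\alpha}$.
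\begin{enumerate}
\item For every $f\in\cF_L$ we have $d_B(\pd(f),\pd')<\eps$ and $\cost(f,\eps)\le CM$.
\item If $[f]\le\kappa L$ and $s=\opt_L(f,\kappa\eps)$, then
\[
\cost(f,\eps)\le C\,s\log(2+M/s).
\]
\end{enumerate}
\end{theorem}

No tameness or nondegeneracy is assumed. The exponent in (1) is the one expected from piecewise polynomial approximation, and the principal assertion is (2). For $\alpha\le2$ we remove both the logarithm and the change of accuracy, and we compute the optimum.

Call $\zeta\in\R^N$ \emph{inward} at $x\in X$ if $x+t\zeta\in X$ for small $t>0$. The \emph{slope} $\slo f(x)$ is the maximum of $-\nabla f(x)\cdot\zeta$ over the inward vectors with $|\zeta|\le1$. Define
\[
I(f,\eps)=\sum_F\int_F\Big((\eps/L)^{1/\alpha}+(\slo f(x)/L)^{1/(\alpha-1)}\Big)^{-\dim F}dx .
\]
The sum runs over the $3^N$ relatively open faces of $X$, and each vertex contributes $1$.

\begin{theorem}\label{thm:integral}
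Let $1<\alpha\le2$. Then the algorithm returns a simplicial complex, and $\cost(f,\eps)\le C\,I(f,\eps)$ for every $f\in\cF_L$. If $[f]\le\kappa L$, then
\[
C^{-1}I(f,\eps)\le\opt_L(f,\eps)\le C\,I(f,\eps).
\]
\end{theorem}

Some gap between $[f]$ and $L$ is needed here. For $N=1$ and $\alpha=2$, the function $\frac L2(x-\frac12)^2$ is determined in $\cF_L$ by its Taylor polynomials at $0$ and $1$, although its integral $I$ is unbounded as $\eps\to0$.

For a Morse function and $\alpha\ge2$ the cost is $O(\log(1/\eps))$, in place of the powers of $1/\eps$ required in \cite{JK,DW}. The saving is possible because $f$ has to be known accurately only at certain places. To describe them, consider continuous functions $u\le v$ and the persistence module
\[
W(u,v)_t=H_*(\{u<t\},\{v<t\}).
\]
Let $\tau(u,v)$ be the infimum of those $\delta\ge0$ for which all the maps $W(u,v)_t\to W(u,v)_{t+\delta}$ vanish.

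\begin{definition}\label{def:depth}
Fix $\eps>0$ and a finite continuous partition of unity $\{\phi_a\}$, and put $U_a=\{\phi_a>0\}$. The partition has \emph{$m$ colors} if the sets $U_a$ can be divided into $m$ families, each consisting of disjoint sets. The \emph{depth} of a continuous function $f$ at $a$ is
\[
D_a(f)=\max_\psi\ \tau(f-\eps\psi-\eps\phi_a,\ f-\eps\psi),
\]
where $\psi$ ranges over the (possibly empty) sums of distinct $\phi_b$ with $b\ne a$.
\end{definition}

\begin{theorem}\label{thm:local}
Let $f\le g$ be continuous functions on a finite regular CW complex, and let $\{\phi_a\}$ have $m$ colors. Suppose that every index $a$ satisfies one of the following:
\begin{enumerate}
\item $g-f\le\eps/16$ on $U_a$,
\item $D_a(f)\le\eps/(8m)$ and $D_a(g)\le\eps/(8m)$.
\end{enumerate}
Then $d_B(\pd(f),\pd(g))<\eps$.
\end{theorem}

Condition (2) takes the place of the monotone deformation retractions in \cite[Theorem 1.6]{JK}. It treats all thresholds together, and it tolerates critical points that create only short lived features. Testing a location by the effect of perturbations supported there is also the idea behind Viterbo's $\gamma$-support \cite{Vit}.

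We work with exact real numbers. Apart from traversing a tree, the algorithm performs a bounded number of semialgebraic operations per cube. For $\alpha\le2$ these are elementary. For $\alpha>2$ they come from quantifier elimination, and we make no claim that they are practical.

Section~\ref{sec:background} collects the results that we quote. In Section~\ref{sec:relative} we study the modules $W(u,v)$, and in Section~\ref{sec:persistent} we prove Theorem~\ref{thm:local}. Section~\ref{sec:grid} turns a function on a grid into a filtered complex. The algorithm is given in Section~\ref{sec:algorithm}, and its cost is compared with the optimum in Section~\ref{sec:size}. The last section treats Morse functions and shows that the logarithm in Theorem~\ref{thm:main} cannot be removed in general.

\section{Background}\label{sec:background}

In this section we fix notation and recall facts about persistence, semialgebraic sets and H\"older functions. The letters $C,c$ denote positive constants that depend only on $N$ and $\alpha$. The word \emph{bounded} and the symbol $\asymp$ refer to such constants. We use the maximum norm $|x|$ on $\R^N$, with open balls $B(x,\rho)$, and write $\|g\|_E=\sup_E|g|$. After dividing $f$ and $\eps$ by $L$, we assume throughout that $L=1$.

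Homology is singular homology over a fixed field, summed over all degrees. Let $g$ be continuous on a finite regular CW complex and put $V(g)_t=H_*(\{g<t\})$. For $t<t'$ the map $V(g)_t\to V(g)_{t'}$ has finite rank $\rk_g(t,t')$. Hence $\pd(g)$ is defined, and closed sub-level sets give the same diagram. By the isometry theorem \cite{CSGO}, $d_B$ equals the interleaving distance. In particular $d_B(\pd(f),\pd(g))\le\|f-g\|$, and
\begin{equation}\label{eq:ranks}
d_B(\pd(f),\pd(g))<\delta\quad\Longrightarrow\quad\rk_f(t-\delta,t'+\delta)\le\rk_g(t,t').
\end{equation}

A semialgebraic set has \emph{bounded complexity} if it is described by boundedly many polynomials of bounded degree, with arbitrary coefficients. For a function this refers to its graph. We use quantifier elimination and the following three results.
\begin{itemize}
\item[(S1)] (Hardt \cite[Theorem 9.3.2]{BCR}.) Given a semialgebraic family of sets with finitely many marked subsets, the parameter space has a finite semialgebraic partition such that the members over each part are homeomorphic, respecting the marked subsets. In particular, pairs of bounded complexity have bounded Betti numbers.
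\item[(S2)] (Shiota \cite{Shi}; see \cite[Theorem 4.5]{Cos}.) Let $g$ be a continuous semialgebraic function on a closed and bounded semialgebraic set. This set has a semialgebraic triangulation, compatible with finitely many given semialgebraic subsets, in which $g$ is affine on every simplex.
\item[(S3)] (\cite[Corollary 5.7]{YC}.) For $0<\gamma\le1$, a semialgebraic set of dimension at most $d$, bounded complexity and diameter at most $C$ meets at most $C'\gamma^{-d}$ cubes of the lattice with side $\gamma$.
\end{itemize}
Statement (S2) holds over every real closed field. By the compactness theorem and definable choice, data of bounded complexity therefore have a triangulation of bounded complexity that depends semialgebraically on their coefficients.

For $|\nu|\le k$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
|\partial^\nu(g-T_xg)(y)|\le C[g]\,|x-y|^{\alpha-|\nu|}.
\end{equation}
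If $R$ is a polynomial of degree at most $k$, $Q$ is a cube with side $r$, and $x$ is within distance $Cr$ of $Q$, then $\|R\|_Q\asymp\max_\nu r^{|\nu|}|\partial^\nu R(x)|$.

We fix a semialgebraic $C^{k+1}$ function $\chi:\R^N\to[0,1]$ that equals $1$ on $B(0,1)$ and is supported in $B(0,5/4)$, and we put $\chi_{x,\rho}(y)=\chi((y-x)/\rho)$.

\begin{lemma}\label{lem:glue}
Let $B_i$ be finitely many balls with radii $r_i$ and bounded overlap in $X$. Suppose that $\theta_i\in C^{k+1}(X)$ vanishes outside $B_i$ and $|\partial^\nu\theta_i|\le Cr_i^{-|\nu|}$ for $|\nu|\le k+1$. If $[w_i]\le A$, and $|\partial^\nu w_i|\le Ar_i^{\alpha-|\nu|}$ on $B_i\cap X$ for $|\nu|\le k$, then $[\sum\theta_iw_i]\le C'A$.
\end{lemma}

\begin{proof}
The Leibniz rule gives $[\theta_iw_i]\le CA$. Only boundedly many terms contribute to the H\"older quotient at a given pair of points.
\end{proof}

\section{Relative homology of sub-level sets}\label{sec:relative}

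In this section we show that $\tau$ can be computed locally and that it controls the bottleneck distance. Part (4) of the first lemma is the relation between kernels, cokernels and interleavings used by Bauer and Lesnick \cite{BL}.

\begin{lemma}\label{lem:tau}
Let $u\le v\le w$ and $u'\le v'$ be continuous functions on a finite regular CW complex, and let $U\supseteq\{u<v\}$ be open.
\begin{enumerate}
\item $\tau(u,v)\le\|v-u\|$ and $\tau(u,w)\le\tau(u,v)+\tau(v,w)$.
\item $W(u,v)\cong W(u|_U,v|_U)$. If $U$ is a finite disjoint union of open sets, then $W(u,v)$ is the direct sum of their modules and $\tau(u,v)$ is the maximum of their values of $\tau$.
\item If also $U\supseteq\{u'<v'\}$, then $|\tau(u,v)-\tau(u',v')|\le2\delta$, where $\delta=\max(\|u-u'\|_U,\|v-v'\|_U)$.
\item $d_B(\pd(u),\pd(v))\le2\tau(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\{u<t\}\subseteq\{v<t+\|v-u\|\}$ and the exact sequence $W(v,w)\to W(u,w)\to W(u,v)$. Part (2) is excision, because the open sets $\{u<t\}\cap U$ and $\{v<t\}$ cover $\{u<t\}$. For (3), restrict to $U$ and observe that the inclusions of pairs form a $\delta$-interleaving.

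For (4), let $\delta>\tau(u,v)$. By the exact sequence of the pair, the kernel and cokernel of $V(v)\to V(u)$ are killed by a shift of $\delta$. Given a class in $V(u)_t$, shift it by $\delta$, lift it to $V(v)_{t+\delta}$ and shift it by $\delta$ again. The result does not depend on the lift. This map and the inclusion form a $2\delta$-interleaving.
\end{proof}

The next lemma is the main step toward Theorem~\ref{thm:local}. It compares two functions that may be far apart by testing each of them against one small perturbation.

\begin{lemma}\label{lem:key}
Let $u\le v$ and $\psi\ge0$ be continuous, with $\psi=1$ on $\{u<v\}$. For every $\eta>0$,
\[
\min(\eta,\tau(u,v))\le\tau(u-\eta\psi,u)+\tau(v-\eta\psi,v).
\]
\end{lemma}

\begin{proof}
Put $u'=u-\eta\psi$ and $v'=v-\eta\psi$. It suffices to show that $\tau(u,v)\le\delta$ whenever $\tau(u',u)+\tau(v',v)<\delta<\eta$. Consider the maps
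\[
W(u,v)\to W(u',v)\to W(u',v').
\]
By the exact sequences of triples, their kernels are quotients of $W(u',u)$ and $W(v',v)$, respectively. So the kernel of the composition is killed by a shift of $\delta$.

On the open set $\{u<v\}=\{u'<v'\}$ we have $u'=u-\eta$ and $v'=v-\eta$. Lemma~\ref{lem:tau}(2) thus identifies the composition with the shift of $W(u,v)$ by $\eta$. Hence every class killed by a shift of $\eta$ is killed by a shift of $\delta$. If the shift by some $T\ge\eta$ vanishes, then so does the shift by $T-(\eta-\delta)$. Since $\tau(u,v)$ is finite, repeating this shows that the shift by $\eta$ vanishes, and therefore so does the shift by $\delta$.
\end{proof}

We end the section with a form of the classical deformation lemma. Let $\lip p(x)$ be the infimum of the Lipschitz constants of $p$ on neighborhoods of $x$.

\begin{lemma}\label{lem:flow}
Let $X$ be a cube, $g\in C^1(X)$, and let $p,q,p',q'$ be Lipschitz functions.
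\begin{enumerate}
\item If $p\le q$ and $\max(\lip p,\lip q)<\slo g$ on the support of $q-p$, then $W(g+p,g+q)=0$.
\end{enumerate}
Suppose now that $\lip p,\lip q,\lip p',\lip q'$ are less than $\slo g$ outside a set $\Sigma$.
\begin{enumerate}
\item[(2)] $d_B(\pd(g+p),\pd(g+q))\le\|p-q\|_\Sigma$.
\item[(3)] If $p\le q$ and $p'\le q'$, then
\[
|\tau(g+p,g+q)-\tau(g+p',g+q')|\le2\max(\|p-p'\|_\Sigma,\|q-q'\|_\Sigma).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $u=g+p$ and $v=g+q$, and let $Y$ be the support of $q-p$. The function $\lambda=\max(\lip p,\lip q)$ is upper semicontinuous. At each point of $Y$ there is an inward vector $\zeta$ with $\nabla g\cdot\zeta+\lambda|\zeta|<-1$, and both properties of $\zeta$ persist nearby. Combining finitely many such vectors with smooth cutoffs gives an inward vector field $\xi$ for which $\nabla g\cdot\xi+\lambda|\xi|$ is at most $0$ on $X$ and at most $-1$ on $Y$.

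The forward flow of $\xi$ preserves $X$, $\{u<t\}$ and $\{v<t\}$. Follow a point of $\{u<t\}$ for a time greater than $\|v-u\|$. If it stays in $Y$, then $u$ drops by more than $\|v-u\|$. Otherwise it visits a point where $u=v$. In both cases it ends in $\{v<t\}$, so the relative homology vanishes.

(2) Let $\delta>\|p-q\|_\Sigma$, and let $\tilde q$ be the pointwise median of $p-\delta$, $q$ and $p+\delta$. Then $\|\tilde q-p\|\le\delta$, and $\tilde q=q$ near $\Sigma$. Maxima and minima preserve the bound on $\lip$. So by (1), both $g+q$ and $g+\tilde q$ have the same diagram as $g+\max(q,\tilde q)$. Now apply stability.

(3) Let $\delta$ exceed the maximum on the right. In the same way, truncate $p'$ to $\tilde p\in[p-\delta,p+\delta]$ and $q'$ to $\tilde q\in[q-\delta,q+\delta]$. Then $\tilde p\le\tilde q$. By (1) and the five lemma, both $W(g+p',g+q')$ and $W(g+\tilde p,g+\tilde q)$ are isomorphic to $W(g+\max(p',\tilde p),g+\max(q',\tilde q))$. Now apply Lemma~\ref{lem:tau}(3).
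\end{proof}

\section{Persistent homology}\label{sec:persistent}

In this section we pass from the modules $W(u,v)$ to persistence diagrams. We begin with the local stability theorem, which will bound the error of the algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $w=\max(f,g-\eps/16)$, so that $f\le w$ and $\|g-w\|\le\eps/16$. Let $\psi$ be the sum of those $\phi_a$ for which $U_a$ meets $\{f<w\}$. Then $\psi=1$ on $\{f<w\}$, and every index in the sum satisfies Condition (2).

Subtract the terms of $\eps\psi$ from $f$ one color at a time. By Lemma~\ref{lem:tau}(2), each of the $m$ steps has $\tau\le\eps/(8m)$. Hence $\tau(f-\eps\psi,f)\le\eps/8$, and the same holds for $g$. Lemma~\ref{lem:tau}(3) then gives $\tau(w-\eps\psi,w)\le\eps/4$. By Lemma~\ref{lem:key}, $\tau(f,w)\le3\eps/8$. Finally, Lemma~\ref{lem:tau}(4) and stability give $d_B(\pd(f),\pd(g))\le3\eps/4+\eps/16<\eps$.
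\end{proof}

The lower bounds need a converse: a class that persists in $W(u,v)$ forces a birth or a death at about the same level. The proof uses a subadditivity of ranks, in the spirit of the subadditivity of bar counts in \cite{BPPPSS}.

\begin{lemma}\label{lem:rank}
Let $u\le v\le u+\eps$ and $0<\delta\le\eps$. Suppose that $\pd(u)$ and $\pd(v)$ are at distance less than $\delta/8$ from a diagram $\pd(w)$ with finitely many off diagonal points. Let $n_w(t)$ be the number of coordinates of these points that lie in $[t-2\eps,t+2\eps]$, counted with multiplicity. Then $W(u,v)_t\to W(u,v)_{t+\delta}$ has rank at most $2n_w(t)$.
\end{lemma}

\begin{proof}
Let $K$ and $K'$ be the kernel and cokernel of $V(v)\to V(u)$, so that $0\to K'\to W(u,v)\to K\to0$ is exact. Put $t'=t+\delta/2$. A class of $W(u,v)_t$ with zero image in $K_{t'}$ is sent into $K'_{t'}$. So the rank in question is at most the rank of $K_t\to K_{t'}$ plus the rank of $K'_{t'}\to K'_{t+\delta}$.

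Since $v\le u+\eps$, the space $K_t$ maps to zero in $V(v)_{t+\eps}$, and $V(u)_{t-\eps}$ maps to zero in $K'_{t+\delta}$. The two ranks are therefore at most
\[
\rk_v(t,t')-\rk_v(t,t+\eps)\quad\text{and}\quad\rk_u(t',t+\delta)-\rk_u(t-\eps,t+\delta).
\]
By \eqref{eq:ranks}, each difference is at most the number of persistence intervals of $w$ that contain a certain subinterval of $[t-2\eps,t+2\eps]$ but not a certain larger one. Every such persistence interval has an endpoint in $[t-2\eps,t+2\eps]$.
\end{proof}

\section{Cellular complexes on a balanced grid}\label{sec:grid}

From now on $X=[0,1]^N$. In this section we build one CW structure that serves all thresholds and whose size is proportional to the size of a grid.

Dyadic cubes are closed subsets of $X$. A dyadic cube $Q$ has center $c_Q$, side $r_Q$ and $2^N$ children. A \emph{tree} is a finite set $\cA$ of dyadic cubes that is closed under taking parents. Let $\cA^+$ consist of the dyadic cubes that meet a cube of $\cA$ of the same size. This is again a tree. Starting from $X$ and subdividing the cubes of $\cA^+$ produces a grid $\cG=\cG(\cA)$ with at most $1+6^N|\cA|$ cubes. This is the usual way to balance a quadtree.

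\begin{lemma}\label{lem:balanced}
Let $Q,Q'\in\cG$. If $Q$ and $Q'$ meet, then $r_{Q'}\le2r_Q$. If their distance is less than $r_Q/2$, then they meet.
\end{lemma}

\begin{proof}
Put $r=r_Q$. Suppose that the cubes meet and $r_{Q'}\ge4r$. Choose a dyadic cube $Q''\subseteq Q'$ with side $4r$ that meets $Q$. The parent of $Q$ meets some $A\in\cA$ with side $2r$. So $Q''$ is within distance $2r$ of the parent of $A$. Both lie in the lattice with side $4r$, so they meet. Hence $Q''\in\cA^+$, which contradicts $Q'\in\cG$.

Now let the distance be less than $r/2$. If $r_{Q'}\ge r/2$, then the distance is a multiple of $r/2$, so it is zero. Otherwise the ancestor of $Q'$ with side $r/2$ meets $Q$ and is subdivided, which contradicts the first part.
\end{proof}

Dividing the functions $\chi_{c_Q,r_Q/2}$ by their sum gives a partition of unity $\{\theta_Q\}_{Q\in\cG}$ on $X$. By Lemma~\ref{lem:balanced}, $\theta_Q$ vanishes on the cubes that do not meet $Q$. So this partition satisfies the hypotheses of Lemma~\ref{lem:glue} and has bounded complexity on each cube.

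The minimal relatively open faces of the cubes of $\cG$ form a regular CW structure $\cE_\cG$ \cite[Lemma 5.5]{JK}. By Lemma~\ref{lem:balanced} it has at most $C|\cG|$ cells, and each cell is incident to boundedly many others.

\begin{lemma}\label{lem:complex}
Let $g$ be continuous on $X$ and semialgebraic of bounded complexity on each cube of $\cG$. There is a regular CW structure on $X$ with at most $C|\cG|$ cells for which the sub-complexes $\cX_t=\bigcup\{e: g\le t\text{ on }\cl(e)\}$ form a filtration with diagram $\pd(g)$.
\end{lemma}

\begin{proof}
We treat the cells $e\in\cE_\cG$ in order of decreasing dimension. Apply (S2) to $g$ on $\cl(e)$. As given subsets we take the cells of $\cE_\cG$ in $\cl(e)$ and all previously constructed open simplices that lie in $e$. We keep those new open simplices that lie in $e$.

There are $N+1$ rounds, so all the triangulations have bounded complexity. A simplex that is not kept lies in a cell of lower dimension, and it later becomes a union of kept simplices. Thus the kept simplices form a regular CW structure, and each closed cell is identified with a simplex on which $g$ is affine.

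Fix $t$. Suppose that $g$ takes values both at most $t$ and greater than $t$ on a closed cell. Radial projection from an interior point with $g>t$ retracts the part of this cell in $\{g\le t\}$ onto the part of its boundary in $\{g\le t\}$. This is the compatibility condition of \cite[Definition 1.1]{JK}. Performing these deformation retractions in order of decreasing dimension retracts $\{g\le t\}$ onto $\cX_t$. So the inclusions induce an isomorphism of persistence modules.
\end{proof}

\section{Construction of a verified grid on a unit cube}\label{sec:algorithm}

This section has two parts. In the first we specify when a cube needs no further subdivision. In the second we state the algorithm and bound its error. Throughout, $f\in\cF_1$.

\subsection{Verified Cubes}
Fix a finite subset of $X$ on which interpolation by polynomials of degree at most $k$ is uniquely solvable. For a dyadic cube $Q$, let $P_Q$ interpolate $f$ on the rescaled copy of this set in $Q$. By \eqref{eq:taylor},
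\begin{equation}\label{eq:interp}
|\partial^\nu(f-P_Q)|\le C_0r_Q^{\alpha-|\nu|}\qquad(|\nu|\le k)
\end{equation}
at all points of $X$ within distance $r_Q$ of $Q$. To a grid $\cG=\cG(\cA)$ we associate a \emph{model} $g$ of $f$.

If $\alpha\le2$, then $g$ is the piecewise linear interpolant of $f$ on the barycentric subdivision of $\cE_\cG$. By Lemma~\ref{lem:balanced} the simplices have boundedly many shapes up to scaling. Hence
\begin{equation}\label{eq:PL}
|g-f|\le Cr_Q^\alpha\quad\text{and}\quad\lip(g-f)\le Cr_Q^{\alpha-1}\quad\text{on }Q\in\cG.
\end{equation}

If $\alpha>2$, then $g=\sum_{Q\in\cG}\theta_Q(P_Q+C_0r_Q^\alpha)$. By \eqref{eq:interp} and Lemma~\ref{lem:glue},
\begin{equation}\label{eq:model}
f\le g,\qquad[g]\le C,\qquad|\partial^\nu(g-f)|\le Cr_Q^{\alpha-|\nu|}\quad\text{on }Q\in\cG.
\end{equation}
Consequently there is a constant $C_1$ such that
\begin{equation}\label{eq:C1}
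\|T_xf-P_Q\|_Q\le C_1r_Q^\alpha\quad\text{and}\quad\|T_xg-P_Q\|_Q\le C_1r_Q^\alpha
\end{equation}
whenever $x\in Q$ and the dyadic cube $Q$ is a union of cubes of $\cG$.

Let $h$ be the largest number in $\{1,\frac12,\frac14,\dots\}$ with $h^\alpha\le c_0\eps$. The small constant $c_0$, and the large constant $C_2$ below, are chosen in the proof of Lemma~\ref{lem:correct}. If $h<1$, then $h^\alpha\asymp\eps$.

Fix a semialgebraic $C^{k+1}$ function $\phi\ge0$ with $\{\phi>0\}=B(0,1)$ whose integer translates sum to $1$, and put $\phi_x(y)=\phi((y-x)/h)$. For $x\in X$, the functions $\phi_a$ with $a\in x+h\Z^N$ restrict to a partition of unity on $X$ with $2^N$ colors. We write $D_x$ for the depth at $x$ with respect to this partition, and we put $\sigma=2^{-N-4}\eps$.

\begin{definition}\label{def:verified}
A dyadic cube $Q$ is \emph{verified} if the following holds.
\begin{enumerate}
\item For $\alpha\le2$: $\slo P_Q(x)>C_2r_Q^{\alpha-1}$ at every $x\in Q$ that is not a vertex of $X$.
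\item For $\alpha>2$: $D_x(P)\le\sigma$ for every $x\in Q$ and every polynomial $P$ of degree at most $k$ with $\|P-P_Q\|_Q\le C_1r_Q^\alpha$.
\end{enumerate}
Here the polynomials are regarded as functions on $X$.
\end{definition}

The function $x^3$ illustrates why (2) uses the depth. It has a critical point, but a perturbation with derivative at most $\mu$ creates only features with lifespan $O(\mu^{3/2})$. For large $\alpha$, a test based on the gradient would keep subdividing long after these features had become negligible.

Both conditions can be decided with boundedly many operations. In (1), $P_Q$ is affine, so its slope is constant on each face of $X$. In (2), Lemma~\ref{lem:tau}(2) reduces the modules that define $D_x(P)$ to subsets of $B(x,h)$ of bounded complexity. By (S1), the vanishing of a map $W_t\to W_{t'}$ is a semialgebraic condition on $(P,x,h,\eps,t,t')$. Eliminating quantifiers once and for all turns (2) into a fixed Boolean combination of polynomial inequalities in $c_Q,r_Q,r_Q^\alpha,h,\eps$ and the coefficients of $P_Q$.

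\subsection{Algorithm for Constructing the Filtration}
We subdivide cubes until they are verified or have side $h$.

\medskip
\noindent$\{\cX_t\}$ = \texttt{ConstructFiltration}$(f,\eps)$
\begin{algorithmic}
\STATE $\cA=\emptyset$, $\cG_0=\{X\}$
\WHILE{some $Q\in\cG_0$ with $r_Q>h$ is not verified}
\STATE Move $Q$ from $\cG_0$ to $\cA$, and add its children to $\cG_0$
\ENDWHILE
\STATE Form $\cG=\cG(\cA)$ and the model $g$
\RETURN the filtration $\{\cX_t\}$ of Lemma~\ref{lem:complex}
\end{algorithmic}
\medskip

For $\alpha\le2$ we use the barycentric subdivision of $\cE_\cG$ in the last step, since $g$ is already affine on its simplices. In both cases
\begin{equation}\label{eq:cost}
\cost(f,\eps)\le C(1+|\cA|)\le C'h^{-N}\le C''M.
\end{equation}
So the following lemma completes the proof of Theorem~\ref{thm:main}(1).

\begin{lemma}\label{lem:correct}
If $c_0$ is small enough and $C_2$ is large enough, then $d_B(\pd(f),\pd(g))<\eps$.
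\end{lemma}

\begin{proof}
At termination every cube of $\cG_0$ is a union of cubes of $\cG$, and it is verified or has side $h$.

Let $\alpha\le2$. Let $\Sigma$ be the union of the vertices of $X$ and the cubes of $\cG_0$ with side $h$. Since $g=f$ at the vertices, \eqref{eq:PL} gives $\|g-f\|_\Sigma\le Cc_0\eps<\eps$. Every other point lies in a verified cube $Q$. At such a point, \eqref{eq:interp} and \eqref{eq:PL} give $\slo f>(C_2-C)r_Q^{\alpha-1}>\lip(g-f)$. Lemma~\ref{lem:flow}(2), applied to the perturbations $0$ and $g-f$ of $f$, proves the claim.

Let $\alpha>2$. We apply Theorem~\ref{thm:local} to the functions $\phi_a$ with $a\in h\Z^N\cap X$. Choose $Q\in\cG_0$ containing $a$. If $r_Q=h$, then $U_a$ is covered by cubes of $\cG$ with side at most $2h$. By \eqref{eq:model}, $g-f\le Cc_0\eps\le\eps/16$ on $U_a$. If $Q$ is verified, then $D_a(T_af)$ and $D_a(T_ag)$ are at most $\sigma$ by \eqref{eq:C1}. By \eqref{eq:taylor} and Lemma~\ref{lem:tau}(3), $D_a(f)$ and $D_a(g)$ are then at most $\sigma+Ch^\alpha\le2\sigma=\eps/(8\cdot2^N)$.
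\end{proof}

\section{Size of the verified grid}\label{sec:size}

We now compare $|\cA|$ with the size of a certificate $S$. Changing $f$ in a single cube that misses $S$ is not enough for this purpose. If the diagram is crowded, then a bottleneck matching can absorb one new feature by moving many points slightly. We therefore count features. First we show that a small certificate forces a small diagram. Then we perturb $f$ in many cubes at once.

\subsection{An Interpolant with Few Features}
We use Whitney's extension. The fact that it can be organized to have size linear in $|S|$ goes back to Fefferman and Klartag \cite{FK}.

\begin{lemma}\label{lem:few}
Let $S\subset X$ be finite and nonempty, and let $\delta>0$. There is a function $g$ with $[g]\le C[f]$ and $T_xg=T_xf$ for $x\in S$, and a continuous function $w$ with $\|w-g\|<\delta$, such that $\pd(w)$ has at most $C|S|$ off diagonal points.
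\end{lemma}

\begin{proof}
Order $S=\{x_1,x_2,\dots\}$ so that each $x_j$ is as far as possible from the set of its predecessors. Call this distance $\rho_j$, with $\rho_1=\infty$. Choose a dyadic $h'<1$ smaller than every $\rho_j/22$. Let $\cG'$ be the balanced grid of the tree of all dyadic cubes that meet $S$ and have side greater than $h'$.

For $Q\in\cG'$ there is $y(Q)\in S$ within distance $4r_Q$ of every point of $Q$. Let $x(Q)$ be the first point of $S$ within distance $r_Q$ of $y(Q)$, and put
\[
g=\sum_{Q\in\cG'}\theta_Q\,T_{x(Q)}f .
\]
By \eqref{eq:taylor} and Lemma~\ref{lem:glue}, $[g-f]\le C[f]$.

Let $S_Q=\{x\in S:|x-c_Q|\le11r_Q\}$, and call $Q$ \emph{mixed} if $S_Q$ has diameter at least $r_Q/2$. Suppose that $Q$ is not mixed. For every $Q'\in\cG'$ that meets $Q$, the points of $S$ within distance $r_{Q'}$ of $y(Q')$ are exactly those of $S_Q$. So $g=T_xf$ on $Q$, where $x$ is the first point of $S_Q$. A cube containing $x\in S$ has side $h'$ and $S_Q=\{x\}$. Hence $T_xg=T_xf$.

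Next let $Q$ be mixed, with side $r$. Every point of $S$ is within distance $r/8$ of some $x_j$ with $\rho_j>r/8$. So there are two such points $x_i,x_j$, with $i<j$, within distance $12r$ of $c_Q$. Then $r/8<\rho_j\le24r$. For a given $j$ only boundedly many dyadic cubes satisfy these conditions. Thus there are at most $C|S|$ mixed cubes.

For a face $F$ of $X$ let $\nabla_F$ denote the gradient along $F$. A semialgebraic map $F\to\R^{\dim F}$ has finite generic fibers. So we can choose a small $\xi\in\R^N$ such that $w(y)=g(y)+\xi\cdot y$ and the polynomials $T_xf(y)+\xi\cdot y$, $x\in S$, have finitely many points of zero slope. By (S1), each of these polynomials has boundedly many such points, and so does $w$ in each mixed cube. Hence $Z=\{\slo w=0\}$ has at most $C|S|$ points.

The diagram of $w$ is finite by (S2). Fix $t$, choose $\rho$ small and then $\eta$ small, and put $\psi=\sum_{z\in Z}\chi_{z,\rho}$. The slope is lower semicontinuous, so it has a positive lower bound on the support of $1-\psi$. Lemma~\ref{lem:flow}(1) gives $W(w-2\eta,w-2\eta\psi)=0$. Therefore
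\[
H_*(\{w<t+\eta\},\{w<t-\eta\})\cong\bigoplus_{z\in Z}W(w-2\eta\chi_{z,\rho},w)_{t-\eta}.
\]
The dimension of the left side is the number of births and deaths at $t$. The summand at $z$ vanishes unless $w(z)=t$. Its dimension is bounded by (S1), because the support of $\chi_{z,\rho}$ meets only cubes that contain $z$. Summing over $t$ completes the proof.
\end{proof}

\subsection{The Case $\alpha\le2$}
Here $\beta=\alpha-1$. We express the number of subdivided cubes as an integral, as in continuous amortization \cite{BKY}. For the lower bound we create a well in each of many cubes with small slope.

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Let $F$ be a face of dimension $d\ge1$. Let $\cC_F(\lambda,\rho)$ be the tree of dyadic cubes $Q$ with $r_Q>\rho$ that contain a point $x\in F$ with $\slo f(x)\le\lambda r_Q^\beta$. For $x,y\in F$ we have $|\slo f(x)-\slo f(y)|\le N[f]|x-y|^\beta$. So the number $n_r$ of these cubes with side $r\in(\rho,1]$ satisfies
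\[
\operatorname{vol}_F\{\slo f\le\lambda r^\beta\}\le n_rr^d\le\operatorname{vol}_F\{\slo f\le(\lambda+N)r^\beta\}.
\]
Summing a geometric series under the integral gives
\begin{equation}\label{eq:count}
1+|\cC_F(\lambda,\rho)|\asymp1+\int_F\big(\rho+(\slo f)^{1/\beta}\big)^{-d},
\end{equation}
with constants that also depend on $\lambda$.

By \eqref{eq:interp}, $\cA\subseteq\bigcup_F\cC_F(C_2+C,h)$. So \eqref{eq:cost} and \eqref{eq:count} give $\cost(f,\eps)\le CI(f,\eps)$. The points evaluated at accuracy $\eps/2$ form an $\eps$ certificate, so also $\opt_1(f,\eps)\le CI(f,\eps)$.

For the lower bound let $[f]\le\kappa$, and let $S$ be an $\eps$ certificate. Put $\cC=\cC_F(\kappa,C_3\eps^{1/\alpha})$, with $C_3$ chosen below. By \eqref{eq:count} it suffices to show that $|\cC|\le C|S|$.

Each cube of $\cC$ has $2^d\ge2$ children that meet $F$. So at least $|\cC|$ such children do not belong to $\cC$, and these have disjoint interiors. For such a child $Q$, let $x_Q$ be the center of $Q\cap\cl(F)$. Then $\slo f(x_Q)\le C\kappa r_Q^\beta$. The sets $X\cap B(x_Q,r_Q/2)$ are disjoint. After discarding the children for which this set meets $S$, we are left with a family $\cB$ of at least $|\cC|-|S|$ cubes.

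Let $\ell_Q$ be the affine function obtained from $T_{x_Q}f$ by keeping the value at $x_Q$ and deleting those components of the gradient that permit inward descent at $x_Q$. Then $\ell_Q\ge f(x_Q)$ on $X$ and $|\nabla\ell_Q-\nabla f(x_Q)|\le\slo f(x_Q)$. Define
\[
u=f+\sum_{Q\in\cB}\Big(\chi_{x_Q,r_Q/4}\,(\ell_Q-f)-\mu r_Q^\alpha\,\chi_{x_Q,r_Q/8}\Big).
\]
By Lemma~\ref{lem:glue}, $[u]\le C(\kappa+\mu)$, which is at most $1$ for small constants $\kappa$ and $\mu$. Also $u=f$ near $S$. Choose $C_3$ so that $\mu(C_3/2)^\alpha>6$.

On $X\cap\cl B(x_Q,r_Q/4)$ the function $u$ attains its minimum at $x_Q$. Where $|y-x_Q|=r_Q/4$, it exceeds this minimum by at least $\mu r_Q^\alpha>6\eps$. So for each $b$, the points $x_Q$ with $u(x_Q)=b$ lie in distinct components of $\{u<b'\}$ for some $b'>b+6\eps$, and these components miss $\{u<b\}$. Thus $\pd(u)$ has at least $|\cB|$ points with lifespan greater than $6\eps$.

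Take $g$ and $w$ from Lemma~\ref{lem:few} with $\delta=\eps$. For small $\kappa$ we have $g\in\cF_1$. Since $S$ is a certificate, $d_B(\pd(u),\pd(w))<3\eps$. The points just found cannot be matched to the diagonal, so $|\cB|\le C|S|$.
\end{proof}

Since $\opt_1(f,\eps)\le\opt_1(f,\kappa\eps)$, this also proves Theorem~\ref{thm:main}(2) for $\alpha\le2$.

\subsection{The Case $\alpha>2$}
Now an unverified cube may contain a saddle that no function of $\cF_1$ consistent with the data turns into a well. We use the failure of Definition~\ref{def:verified}(2) in its place. However, the bumps $\eps\phi_x$ in that definition are too steep to stay in $\cF_1$. The next lemma replaces them by a gentle bump. Its first step is a quantitative transversality argument of the kind introduced by Yomdin \cite{YC}.

\begin{lemma}\label{lem:gentle}
There is a constant $c_1\in(0,1]$ with the following property. If $Q$ has side $r>h$ and is not verified, then there are a polynomial $R$ of degree at most $k$ and a function $\omega$, supported within distance $2r$ of $Q$, such that
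\[
\|R\|_Q\le Cr^\alpha,\quad0\le\omega\le\eps,\quad[\omega]\le\tfrac18,\quad\tau(f+R-\omega,f+R)>c_1\eps.
\]
\end{lemma}

\begin{proof}
Let $x\in Q$ and $P$ violate Definition~\ref{def:verified}(2). Move $x$ to the origin, divide lengths by $h$ and divide values by $h^\alpha$. This preserves seminorms and replaces $X$ by a larger cube. It also makes $h=1$ and $\eps\asymp\sigma\asymp1$. We obtain functions $v=P-\eps\psi$ and $u=v-\eps\phi$ of bounded complexity, with $[u],[v]\le C$ and $\tau(u,v)>\sigma$. Here $\psi$ is a sum of fewer than $3^N$ translates of $\phi$.

For $|\xi|\le\sigma/(4N)$ put $u_\xi(y)=u(y)+\xi\cdot y$, and define $v_\xi$ likewise. Lemma~\ref{lem:tau}(3) gives $\tau(u_\xi,v_\xi)>\sigma/2$. We will choose a small constant $\mu\le1$, then a large constant $\lambda\ge2$, and then a small constant $\gamma\le1$.

\emph{Step 1: isolating the points of small slope.} For a face $F$ of dimension $d$, the set
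\[
\{(y,\nabla_Fu(y)):y\in F,\ |y|\le4,\ |\nabla_Fu(y)|\le\sigma+1\}
\]
meets at most $C\gamma^{-d}$ lattice cubes with side $\gamma$, by (S3). If $y\in F$ and $\slo u_\xi(y)\le\gamma$, then $|\nabla_Fu_\xi(y)|\le\gamma$. For uniformly distributed $\xi$, a given lattice cube contains a point $(y,\nabla_Fu(y))$ with this property with probability at most $C\gamma^d$. The same holds for $v$. So we can fix $\xi$ for which
\[
\Sigma_0=\{y\in X:|y|\le4,\ \min(\slo u_\xi(y),\slo v_\xi(y))\le\gamma\}
\]
is covered by at most $C$ closed balls with radius $\gamma$ centered in $\Sigma_0$. This $C$ does not depend on $\gamma$.

Start with the radius $\rho=\gamma$. Whenever two centers are within distance $5\lambda\rho$, discard one of them and multiply $\rho$ by $5\lambda+1$. We end with a cover of $\Sigma_0$ by closed balls with radius $\rho$ whose centers are more than $5\lambda\rho$ apart, where $\gamma\le\rho\le(5\lambda+1)^C\gamma$. Let $Z$ be the set of centers with $|z|\le3$, and put
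\[
\ell=\lambda\rho,\qquad\eta=\mu\ell^\alpha.
\]
For small $\gamma$ we have $\ell\le1/2$ and $\eta<\sigma/2$. By Lemma~\ref{lem:key}, one of the functions $g\in\{u_\xi,v_\xi\}$ satisfies $\tau(g-\eta\chi,g)\ge\eta/2$.

\emph{Step 2: replacing $g$ near these points.} For $z\in Z$ put
\[
R_z=T_zg-T_zf,\qquad\omega_z=\eta\,\chi(z)\,\chi_{z,\ell/2}.
\]
We choose $\mu$ so that $[\omega_z]\le C\mu\le1/8$. Define $p=-\eta\chi$, $q=0$ and
\[
q'=\sum_{z\in Z}\chi_{z,\ell}\,(f+R_z-g),\qquad p'=q'-\sum_{z\in Z}\omega_z.
\]
The function $f+R_z-g$ has bounded seminorm and zero Taylor polynomial at $z$. So $p,q,p',q'$ have Lipschitz constants at most $C\ell^{\alpha-1}$. Because $\alpha>2$, this is less than $\gamma$ when $\gamma$ is small.

Let $y\in\Sigma=\{\slo g\le\gamma\}$. If $y$ is within distance $\rho$ of a point of $Z$, then
\[
|q-q'|(y)\le C\rho^\alpha,\qquad|p-p'|(y)\le C\rho^\alpha+C\eta\rho.
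\]
Otherwise either $|y|>4$, or $y$ is within distance $\rho$ of a center with $|z|>3$. In both of these cases all four functions vanish at $y$. Since $\rho^\alpha=\eta/(\mu\lambda^\alpha)$, the displayed bounds are at most $\eta/16$ when $\lambda$ is large and $\gamma$ is small. Lemma~\ref{lem:flow}(3) gives $\tau(g+p',g+q')>\eta/4$.

The supports of the $\omega_z$ are disjoint, and $g+q'=f+R_z$ on the support of $\omega_z$. By Lemma~\ref{lem:tau}(2), some $z\in Z$ satisfies
\[
\tau(f+R_z-\omega_z,f+R_z)>\eta/4\ge\mu\gamma^\alpha/4\ge c_1\eps.
\]

Finally we return to the original coordinates and take $R=R_z$ and $\omega=\omega_z$. The support of $\omega$ is within distance $4h\le2r$ of $x$. We have $R=(P-T_zf)+T_z(g-P)$. The first term is at most $Cr^\alpha$ on $Q$, by \eqref{eq:taylor}, \eqref{eq:interp} and the choice of $P$. The derivatives of order $j$ of the second term at $z$ are at most $Ch^{\alpha-j}\le Cr^{\alpha-j}$. Hence $\|R\|_Q\le Cr^\alpha$.
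\end{proof}

It remains to combine these perturbations. In a cube with side $r$ we can also add a constant of size $r^\alpha$. This lets us move the new features to levels where the diagram has few births and deaths.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) for $\alpha>2$]
We may assume that $h<1$. Let $S$ be a $\kappa\eps$ certificate of size $s$. Take $g$ and $w$ from Lemma~\ref{lem:few} with $\delta=\kappa\eps$. We choose $\kappa\le c_1/24$ so small that $g\in\cF_1$. Let $\Lambda\ge3$ be a large constant.

Fix a dyadic $r>h$, and let $\cA_r$ be the set of cubes of $\cA$ with side $r$. For at most $\min(Cs,r^{-N})$ of them the ball $B(c_Q,2\Lambda r)$ meets $S$. From the remaining cubes select a family $\cB$, containing at least a fraction $c$ of them, for which these balls are disjoint. For $Q\in\cB$, Lemma~\ref{lem:gentle} provides $R_Q$, $\omega_Q$ and a level $t_Q$ at which the shift of $W(f+R_Q-\omega_Q,f+R_Q)$ by $c_1\eps$ is nonzero.

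Given $t_0\in[0,r^\alpha)$, choose $b_Q\in[0,r^\alpha)$ with $t_Q+b_Q\in t_0+r^\alpha\Z$, and define
\[
v=f+\sum_{Q\in\cB}\chi_{c_Q,\Lambda r}\,(R_Q+b_Q),\qquad u=v-\sum_{Q\in\cB}\omega_Q.
\]
The polynomial $R_Q+b_Q$ has degree at most $k$. So on $B(c_Q,2\Lambda r)$ its derivatives of order $j$ are at most $C\Lambda^{k-j}r^{\alpha-j}=C\Lambda^{-\beta}(\Lambda r)^{\alpha-j}$. By Lemma~\ref{lem:glue} we can fix $\Lambda$ so that $[v-f]\le1/4$. Also $[v-u]\le1/4$, because the supports of the $\omega_Q$ are disjoint. Hence $u,v\in\cF_1$, and both agree with $f$ near $S$. Since $S$ is a certificate, their diagrams are at distance less than $3\kappa\eps\le c_1\eps/8$ from $\pd(w)$.

By Lemma~\ref{lem:tau}(2), $W(u,v)$ is a direct sum over $\cB$, and the summand of $Q$ has a nonzero shift by $c_1\eps$ at the level $t_Q+b_Q$. Lemma~\ref{lem:rank} gives
\[
|\cB|\le2\sum_{t\in t_0+r^\alpha\Z}n_w(t).
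\]
This holds for every $t_0$, and $w$ does not depend on $t_0$. Averaging over $t_0$ yields $|\cB|\le2r^{-\alpha}\int n_w\le Cs\eps r^{-\alpha}$. Therefore
\[
|\cA_r|\le\min(Cs,r^{-N})+Cs\eps r^{-\alpha}.
\]

Now sum over the dyadic $r\in(h,1]$. The last terms form a geometric series with sum at most $Cs$, because $h^\alpha\asymp\eps$. The first terms contribute at most $2s$ over the scales with $r^{-N}\le s$, and there are at most $C\log(2+M/s)$ other scales. The theorem follows from \eqref{eq:cost}.
\end{proof}

\section{Application}

\subsection{Morse Functions}
We call $f\in C^2(X)$ a \emph{Morse function} if, for every face $F$ of positive dimension, all zeros of $\nabla_Ff$ in $\cl(F)$ are nondegenerate.

\begin{corollary}
If $\alpha\ge2$ and $f\in\cF_1$ is a Morse function, then $\cost(f,\eps)\le C_f\log(2+1/\eps)$, where $C_f$ does not depend on $\eps$.
\end{corollary}

\begin{proof}
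Let $Z$ be the finite set consisting of these zeros and the vertices of $X$. Nondegeneracy gives $\slo f(y)\ge c_f\operatorname{dist}(y,Z)$.

Let $Q$ have side $r>h$, and suppose that $\slo f>C'r^{\alpha-1}$ within distance $h$ of $Q$, for a large constant $C'$. We claim that $Q$ is verified. For $\alpha=2$ this follows from \eqref{eq:interp}. For $\alpha>2$, every polynomial $P$ in Definition~\ref{def:verified} satisfies $|\nabla P-\nabla f|\le Cr^{\alpha-1}$ on this set. The perturbations that define $D_x(P)$ have Lipschitz constants at most $C\eps/h\le Cr^{\alpha-1}$. So $D_x(P)=0$ by Lemma~\ref{lem:flow}(1).

Since $r^{\alpha-1}\le r$, every cube of $\cA$ with side $r$ lies within distance $C_fr$ of $Z$. The number of such cubes is bounded independently of $r$, and there are $O(\log(2+1/\eps))$ scales.
\end{proof}

If $\alpha=2$, $[f]\le\kappa$ and $f$ has an interior critical point, then $I(f,\eps)\ge c\log(1/\eps)$. By Theorem~\ref{thm:integral}, the corollary is then sharp.

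\subsection{The Logarithmic Factor}
For $\alpha>2$ a small certificate can be hard to find. We show this with a function that has a narrow curved valley.

\begin{theorem}
Let $N=2$, $\alpha=6$ and $0<\kappa\le1/2$. There is $c>0$, depending on $\kappa$, with the following property. Let $0<\eps<c$, and suppose that a deterministic algorithm queries Taylor polynomials and computes the diagram of every function in $\cF_1$ with error at most $\eps$. Then it makes at least $c\log(1/\eps)$ queries on some $f$ with $[f]\le\kappa$ and $\opt_1(f,\kappa\eps)=1$.
\end{theorem}

\begin{proof}
For a large constant $K$ let $p_a(x)=K((x-a)^6-x^6)$, a polynomial of degree at most $5$. We consider functions
\[
f(x,y)=A(y-x^2)^2+Ky^3+p(x),
\]
where $|p^{(6)}|\le\kappa$ and $p=p_a$ near some $a\in(0,1)$. Then $[f]\le\kappa$.

First we show that for large $A$ the point $z=(a,a^2)$ is a $\kappa\eps$ certificate. Let $g\in\cF_1$ satisfy $T_zg=T_zf$. By \eqref{eq:taylor}, the function $G(x)=g(x,x^2)$ satisfies $G(a)=0$ and $|G'(x)-6K(x-a)^5|\le C|x-a|^5$. For large $K$ it decreases on $[0,a]$ and increases on $[a,1]$. So its diagram is the single point $(0,\infty)$.

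For large $A$ the function $g$ is strictly convex in $y$, and hence it has the same diagram as $x\mapsto\min_yg(x,y)$. This minimum differs from $G$ by $O(1/A)$, uniformly in $g$ and $a$. We fix $A$ so that the difference is at most $\kappa\eps/2$. Then $\{z\}$ is a $\kappa\eps$ certificate.

Next we choose $p$ in response to the queries. For a small $\mu\le1/6$ put $r_j=\mu^j/2$. Start with $a_0=1/2$ and $p=p_{a_0}$. After $j$ queries we maintain that $p=p_{a_j}$ on $J_j=(a_j-r_j,a_j+r_j)$ and that no query has its first coordinate in $J_j$. Given the next query, choose $a_{j+1}=a_j\pm2\mu r_j$ so that its first coordinate is not in $J_{j+1}$. Add
\[
\chi_{a_j,r_j/2}\,(p_{a_{j+1}}-p_{a_j})
\]
to $p$, using the one dimensional cutoff, and then answer the query. Earlier answers are unchanged. The sixth derivative of the added term is at most $CK\mu$ in absolute value and vanishes outside $J_j\setminus J_{j+1}$. So $|p^{(6)}|\le\kappa$ at all times if $\mu$ is small.

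If the algorithm reaches $c\log(1/\eps)$ queries, we keep the current $f$ and are done. Suppose that it stops earlier, after $n$ queries. For a small constant $c'$, the function $f-c'r_n^6\chi_{a_n,r_n/2}(x)$ belongs to $\cF_1$ and gives the same answers as $f$. Its minimum is at most $-c'r_n^6$, while $\min f\ge-\eps$. The minimum is the birth value of the only class that never dies, so $c'r_n^6\le3\eps$. For small $c$ this contradicts $n<c\log(1/\eps)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCG} F. Bachoc, T. Cesari, and S. Gerchinovitz, \emph{Instance-dependent bounds for zeroth-order Lipschitz optimization with error certificates}, NeurIPS 2021; arXiv:2102.01977.

\bibitem{BK} S. Basu and N. Karisani, \emph{Persistent homology of semi-algebraic sets}, arXiv:2202.09591.

\bibitem{BL} U. Bauer and M. Lesnick, \emph{Induced matchings and the algebraic stability of persistence barcodes}, J. Comput. Geom. \textbf{6} (2015), 162--191.

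\bibitem{BEK} P. Bendich, H. Edelsbrunner, and M. Kerber, \emph{Computing robustness and persistence for images}, IEEE Trans. Vis. Comput. Graph. \textbf{16} (2010), 1251--1260.

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BPPPSS} L. Buhovsky, J. Payette, I. Polterovich, L. Polterovich, E. Shelukhin, and V. Stojisavljevi\'c, \emph{Coarse nodal count and topological persistence}, arXiv:2206.06347.

\bibitem{BKY} M. Burr, F. Krahmer, and C. Yap, \emph{Continuous amortization: a non-probabilistic adaptive analysis technique}, Electronic Colloquium on Computational Complexity, TR09-136, 2009.

\bibitem{CSGO} F. Chazal, V. de Silva, M. Glisse, and S. Oudot, \emph{The structure and stability of persistence modules}, Springer, 2016.

\bibitem{CEH} D. Cohen-Steiner, H. Edelsbrunner, and J. Harer, \emph{Stability of persistence diagrams}, Discrete Comput. Geom. \textbf{37} (2007), 103--120.

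\bibitem{Cos} M. Coste, \emph{An introduction to o-minimal geometry}, Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.

\bibitem{DKW} S. Day, W. D. Kalies, and T. Wanner, \emph{Verified homology computations for nodal domains}, Multiscale Model. Simul. \textbf{7} (2009), 1695--1726.

\bibitem{DW} P. D{\l}otko and T. Wanner, \emph{Rigorous cubical approximation and persistent homology of continuous functions}, Comput. Math. Appl. \textbf{75} (2018), 1648--1666.

\bibitem{FK} C. Fefferman and B. Klartag, \emph{Fitting a $C^m$-smooth function to data II}, Rev. Mat. Iberoam. \textbf{25} (2009), 49--273.

\bibitem{Hen} H. Henneuse, \emph{Persistence diagram estimation of multivariate piecewise H\"older-continuous signals}, arXiv:2403.19396.

\bibitem{JK} J. Jaquette and M. Kram\'ar, \emph{On $\varepsilon$ approximations of persistence diagrams}, Math. Comp. \textbf{86} (2017), 1887--1912. Statements are numbered as in arXiv:1412.1805.

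\bibitem{Shi} M. Shiota, \emph{Piecewise linearization of real-valued subanalytic functions}, Trans. Amer. Math. Soc. \textbf{312} (1989), 663--679.

\bibitem{Vit} C. Viterbo, \emph{On the supports in the Humili\`ere completion and $\gamma$-coisotropic sets}, preprint, 2022.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\bibitem{Zhao} R. Zhao, \emph{The instance-dependent price of certified Lipschitz optimization}, arXiv:2612.00986.

\end{thebibliography}

\end{document}
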